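\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Top}{top}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem*{thmI}{Theorem I (Nondegenerate spectrality)}
\newtheorem*{thmII}{Theorem II (Homological essentialness)}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Pushing down Floer cycles]{Pushing down Floer cycles and the
nondegenerate spectrality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53D35, 53D40}
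\keywords{irrational symplectic manifolds, action functional, spectral
invariants, tight Floer cycles, spectrality axiom}

\begin{abstract}
The spectral invariant $\rho(H;a)$ of a nondegenerate Hamiltonian $H$ is the
infimum of the levels of the Floer cycles in a given homology class. Oh proved,
by a continuation argument along a Cerf homotopy, that this infimum is attained
even when the action spectrum is dense, and Usher proved it by approximation
theory over Novikov rings. We give an elementary proof. Up to deck
transformations, finitely many boundaries account for the top terms of all
boundaries, and each of them has a gap below its top. A cycle whose level is
within this gap of the infimum has finitely many generators above the infimum,
and they can be cancelled without creating new ones. The proof applies to every
closed symplectic manifold and makes no use of the Novikov ring.
\end{abstract}

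\maketitle

\centerline{\bf Contents}
\medskip

\noindent \S1. Introduction and the main results

\noindent \S2. Preliminaries and the rational case

\noindent \S3. Pushing down Novikov Floer cycles

\noindent \S4. Proof of the nondegenerate spectrality

\noindent \S5. Other coefficient rings

\section{Introduction and the main results}

Let $(M,\omega)$ be a closed symplectic manifold and $H:S^1\times M\to\R$ a
Hamiltonian. The critical points of the action functional
$$
\cA_H([z,w])=-\int w^*\omega-\int_0^1H(t,z(t))\,dt
$$
are the contractible one-periodic orbits $z$ of $H$, capped by discs $w$. We
write $\Spec(H)$ for the set of critical values. When $H$ is nondegenerate, a
quantum cohomology class $a\ne0$ determines a Floer homology class
$a^\flat\ne0$. Following Schwarz \cite{Sc} and Oh \cite{Oh1}, one sets
$$
\rho(H;a)=\inf\{\lambda_H(\alpha)\mid \alpha\text{ is a Floer cycle with }
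[\alpha]=a^\flat\},
$$
where the level $\lambda_H(\alpha)$ is the largest action of a generator of
$\alpha$. If $(M,\omega)$ is irrational, then $\Spec(H)$ is a countable dense
subset of $\R$, and the definition gives no reason for $\rho(H;a)$ to belong to
it. The purpose of this paper is to give a short proof of the two main theorems
of \cite{Oh2}.

\begin{thmI}
Let $(M,\omega)$ be any closed symplectic manifold and $H$ a nondegenerate
one-periodic Hamiltonian. Then $\rho(H;a)\in\Spec(H)$ for every
$0\neq a\in QH^*(M)$.
\end{thmI}

The level of a nonzero chain is a critical value, so Theorem I follows from the
next statement.

\begin{thmII}
Under the same hypotheses, $\rho(H;a)$ is finite, and for every $J$ such that
$(H,J)$ is Floer regular there is a Floer cycle $\alpha$ of $(H,J)$ with
$$
[\alpha]=a^\flat,\qquad \lambda_H(\alpha)=\rho(H;a).
$$
\end{thmII}

Such a cycle is called {\it tight}. In \cite[\S10]{Oh2}, Theorem I is used to
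show that $\rho(\,\cdot\,;a)$ descends to the universal cover of
$Ham(M,\omega)$. We have nothing to add to that deduction, and we do not discuss
the results of \cite{Oh2} on Cerf homotopies.

We know of three earlier kinds of proof of Theorem II.

\begin{itemize}
\item[(1)] Oh \cite{Oh2} carries a tight cycle along a generic path of
Hamiltonians from a small Morse function to $H$. This requires an analysis of
the bifurcations of the Floer complex, which he carries out for strongly
semi-positive $(M,\omega)$.

\item[(2)] Usher \cite{U} gives an algebraic proof, valid for every
$(M,\omega)$ and every Noetherian coefficient ring. He sets up an infinite
reduction process in a free module over a Novikov ring, and proves that it
converges by showing that a certain semigroup of exponents is discrete
\cite[Lemma 2.1]{U}. Two applications of this process give best approximations
when all basis vectors have the same action \cite[Lemmas 2.3 and 2.4]{U}. For
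the general case he enlarges the period group and then descends to the original
one \cite[Theorem 2.5]{U}.

\item[(3)] With coefficients in a field, one can use linear algebra over the
Novikov field. Fukaya, Oh, Ohta and Ono \cite[\S8.1]{FOOO} construct standard
bases, and Usher and Zhang \cite{UZ} construct a singular value decomposition of
the boundary map. Behind both is the classical fact that, in a
finite-dimensional non-Archimedean normed space with an orthogonal basis, every
subspace has an orthogonal complement; see \cite[\S2.4]{BGR}. The quickest way
to that fact is Gaussian elimination, in which one divides by Novikov series.
\end{itemize}

Our proof cancels the highest generators of a cycle by subtracting boundaries.
Entov outlined an argument of this type in \cite{En}, and Oh
\cite[\S1]{Oh2} pointed out the obstacle in the irrational case: each
cancellation may create new generators just below the old ones, so the process
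need not end. We avoid this in two steps.

First, all cancellations can be made with the deck translates of finitely many
fixed boundaries (Lemma \ref{finite}). Hence there is a $\delta>0$ such that
every new generator lies at least $\delta$ below the cancelled ones. Second, we
start from a cycle whose level is already at most $\rho(H;a)+\delta$. Then no
new generator lies above $\rho(H;a)$. The number of generators above
$\rho(H;a)$ is finite and drops at each step, so we reach a tight cycle
(Proposition \ref{push}).

The first step is not ours. It is the choice of finitely many elements whose
leading terms generate, familiar from Gr\"obner bases, and Usher's proof
\cite[\S2]{U} makes the same choice. The simplification lies in the second step,
which we have not found in the literature. It replaces the convergence argument
and the change of period group in (2), and the Novikov field and orthogonal
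bases in (3), by an induction on a number of generators. Once $\rho(H;a)$ is
known to be finite, a tight cycle is obtained by finitely many row operations
with rational coefficients. Finiteness was proved in \cite{Oh1} and is an input
to \cite{Oh2}. We reprove it in a few lines from Proposition \ref{push}, so that
only the existence and formal properties of Floer homology are quoted.

Section 2 lists those properties. Sections 3 and 4 contain the whole proof.
Section 5 shows that the same proof gives Usher's theorems over any Noetherian
ring.

\bigskip
\noindent{\bf Notations}
\begin{itemize}
\item[(1)] $\Per(H)$ is the set of contractible one-periodic orbits of $H$. It
is finite when $H$ is nondegenerate.
\item[(2)] $\Gamma=\pi_2(M)/(\ker\omega\cap\ker c_1)$ is the group of deck
transformations.
\item[(3)] $\mu_H$ is the Conley--Zehnder index.
\item[(4)] From now on a Floer regular pair $(H,J)$ is fixed, and we write
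$\cA$, $\mu$, $\lambda$, $\partial$ without subscripts. If $(M,\omega)$ is not
semi-positive, $J$ includes the perturbation data used to define $\partial$.
\end{itemize}

\section{Preliminaries and the rational case}

\subsection{Novikov Floer cycles and spectral invariants}

Two cappings of an orbit are identified when $\omega$ and $c_1$ vanish on their
difference. Thus $\Gamma$ acts freely on $\Crit\cA$ with quotient $\Per(H)$, and
\begin{equation}\label{deck}
\cA(g\cdot p)=\cA(p)-\omega(g),\qquad \mu(g\cdot p)=\mu(p)-2c_1(g).
\end{equation}
Since $(\omega,c_1)$ is injective on $\Gamma$, two critical points over the same
orbit with the same action and index are equal. Therefore
\begin{equation}\label{count}
\#\{p\in\Crit\cA\mid \cA(p)=c,\ \mu(p)=k\}\le\#\Per(H)
\quad\text{for all } c\in\R,\ k\in\Z.
\end{equation}

\begin{defn}
A {\it Floer chain} is a formal sum $\alpha=\sum_{p\in\Crit\cA}a_p\,p$, with
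$a_p\in\Q$, that has only finitely many generators of action $>r$ for each
$r\in\R$. Here $p$ is a {\it generator} of $\alpha$ if $a_p\neq0$. The {\it
level} $\lambda(\alpha)$ is the largest action of a generator, with
$\lambda(0)=-\infty$. The generators of action $\lambda(\alpha)$ are the {\it
peaks} of $\alpha$, and the {\it top} of a nonzero chain $\alpha$ is the finite
sum
$$
\Top(\alpha)=\sum_{\cA(p)=\lambda(\alpha)}a_p\,p .
$$
We denote by $\alpha_k$ the part of $\alpha$ supported on generators of index
$k$, and say that $\alpha$ has {\it degree} $k$ if $\alpha=\alpha_k$.
\end{defn}

The level of a linear combination of chains is at most the largest of their
levels. For $\alpha\ne0$ and $g\in\Gamma$ we have
\begin{equation}\label{top}
\begin{gathered}
\lambda(\alpha-\Top(\alpha))<\lambda(\alpha),\\
\lambda(g\cdot\alpha)=\lambda(\alpha)-\omega(g),\qquad
\Top(g\cdot\alpha)=g\cdot\Top(\alpha).
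\end{gathered}
\end{equation}
We call $g\cdot\alpha$ a {\it translate} of $\alpha$.

We quote the following from the construction of Floer homology; see
\cite{Fl,HS,PSS} for the semi-positive case and \cite{FO,LT} in general. The
boundary map $\partial$ is a $\Q$-linear map on Floer chains with
$\partial\partial=0$, and
\begin{itemize}
\item[(F1)] $\partial(g\cdot\gamma)=g\cdot\partial\gamma$ for all $g\in\Gamma$;
\item[(F2)] $(\partial\gamma)_k=\partial(\gamma_{k+1})$ for all $k\in\Z$;
\item[(F3)] $\lambda(\partial\gamma)\le\lambda(\gamma)$;
\item[(F4)] the map $a\mapsto a^\flat$ from $QH^*(M)$ to
$HF_*(H,J)=\ker\partial/\operatorname{im}\partial$ is an isomorphism.
\end{itemize}

For $x\in HF_*(H,J)$ put
$$
\rho(x)=\inf\{\lambda(\alpha)\mid\partial\alpha=0,\ [\alpha]=x\}
\in\R\cup\{-\infty\},
$$
so that $\rho(H;a)=\rho(a^\flat)$.

\begin{rem}\label{degree}
We do not require $x$ to be homogeneous. Suppose that it has a representative of
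degree $k$. If $\alpha$ is any representative, then by (F2) so is $\alpha_k$,
and $\lambda(\alpha_k)\le\lambda(\alpha)$. Thus restricting the infimum to
cycles of degree $k$, as is done in \cite{Oh2}, does not change it, and the
degree $k$ part of a tight cycle is tight.
\end{rem}

\subsection{The rational case}

If $\omega(\Gamma)$ is discrete, then $\Spec(H)$ is a finite union of cosets of
a discrete subgroup of $\R$. A nonempty subset of $\Spec(H)$ that is bounded
below then has a least element, and so a finite $\rho(x)$ is attained. In
general $\Spec(H)$ is not discrete, but a {\it single} chain still has only
finitely many generators above $\rho(x)$. We will work with that finite set in
place of $\Spec(H)$.

\section{Pushing down Novikov Floer cycles}

\begin{lem}\label{finite}
There is a finite set $\cB$ of nonzero boundaries with the following property.
For every nonzero boundary $\beta$ we can write
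$$
\Top(\beta)=\sum_{j=1}^m q_j\Top(b_j),
$$
where $q_j\in\Q$ and each $b_j$ is a translate of an element of $\cB$ with
$\lambda(b_j)=\lambda(\beta)$.
\end{lem}

\begin{proof}
Fix a critical point $p_z$ over each $z\in\Per(H)$, and consider the boundaries
of degree $\mu(p_z)$ and level $\cA(p_z)$. By \eqref{count}, their tops span a
finite-dimensional space. Choose a finite set $\cB_z$ of these boundaries whose
tops span it, and let $\cB=\bigcup_z\cB_z$.

Suppose first that $\beta$ has a single degree, and write one of its peaks as
$g\cdot p_z$. By (F1) and \eqref{deck}, $g^{-1}\cdot\beta$ is a boundary of
degree $\mu(p_z)$ and level $\cA(p_z)$. So its top is a linear combination of
the tops of elements of $\cB_z$, and applying $g$ gives the claim. In general,
each $\beta_k$ is a boundary by (F2), and $\Top(\beta)$ is the sum of the tops
of the finitely many $\beta_k$ of level $\lambda(\beta)$.
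\end{proof}

Since $\cB$ is finite, \eqref{top} gives a $\delta>0$ such that
\begin{equation}\label{gap}
\lambda(b-\Top(b))\le\lambda(b)-\delta
\end{equation}
for every $b\in\cB$, and hence for every translate $b$ of an element of $\cB$.

\begin{prop}\label{push}
Let $\alpha$ be a Floer cycle and $r$ a real number such that
$$
\rho([\alpha])\le r\qquad\text{and}\qquad\lambda(\alpha)\le r+\delta .
$$
Then $\lambda(\alpha-\sigma)\le r$ for some boundary $\sigma$. Moreover,
$\sigma$ can be taken to be a finite linear combination of translates of
elements of $\cB$, each of level at most $r+\delta$.
\end{prop}

\begin{proof}
We use induction on the number of generators of $\alpha$ of action $>r$. If
there are none, take $\sigma=0$.

Otherwise $c=\lambda(\alpha)>r\ge\rho([\alpha])$, so $\alpha$ is homologous to a
cycle $\alpha'$ of level $<c$. The boundary $\alpha-\alpha'$ has level $c$ and
the same top as $\alpha$. Lemma \ref{finite} therefore gives
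$\Top(\alpha)=\sum_j q_j\Top(b_j)$, where the $b_j$ are translates of elements
of $\cB$ and have level $c\le r+\delta$. Consider the cycle
$$
\alpha-\sum_j q_jb_j
=\bigl(\alpha-\Top(\alpha)\bigr)-\sum_j q_j\bigl(b_j-\Top(b_j)\bigr),
$$
which is homologous to $\alpha$. By \eqref{gap}, the last sum has level at most
$c-\delta\le r$. So the generators of this cycle of action $>r$ are those of
$\alpha$ with the peaks removed. It satisfies the hypotheses of the proposition
with fewer such generators, and the induction hypothesis applies to it.
\end{proof}

\section{Proof of the nondegenerate spectrality}

By (F4) and Remark \ref{degree}, Theorem II is a consequence of the following.

\begin{thm}\label{main}
For every nonzero $x\in HF_*(H,J)$, the value $\rho(x)$ is finite and is the
level of a cycle representing $x$.
\end{thm}

\subsection*{\it Step 1: If $\rho(x)$ is finite, it is attained}

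Choose a representative $\alpha$ of $x$ with $\lambda(\alpha)\le\rho(x)+\delta$,
and apply Proposition \ref{push} with $r=\rho(x)$. The cycle $\alpha-\sigma$
represents $x$ and has level at most $\rho(x)$, hence exactly $\rho(x)$.

\subsection*{\it Step 2: If $\rho(x)=-\infty$, then $x=0$}

Choose a primitive of each of the finitely many $b\in\cB$, and let $K\ge0$ be
such that its level is at most $\lambda(b)+K$. By (F1) and \eqref{top}, the
boundary $\sigma$ in Proposition \ref{push} then has a primitive of level at
most $r+\delta+K$.

Let $\alpha^0$ represent $x$, and let $c\ge\lambda(\alpha^0)$ be a real number.
Since $\rho(x)=-\infty$, we may apply the proposition successively with
$r=c-\delta,\ c-2\delta,\dots$. We obtain cycles
$\alpha^{n+1}=\alpha^n-\partial\gamma^n$ with
$$
\lambda(\alpha^n)\le c-n\delta,\qquad\lambda(\gamma^n)\le c-n\delta+K
\qquad(n\ge0).
$$
Only finitely many $\gamma^n$ have generators above any given level, so
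$\gamma=\sum_{n\ge0}\gamma^n$ is a Floer chain. By (F3), for every $n$ the chain
$$
\alpha^0-\partial\gamma=\alpha^n-\partial\Bigl(\sum_{j\ge n}\gamma^j\Bigr)
$$
has level at most $c-n\delta+K$. Hence $\alpha^0=\partial\gamma$ and $x=0$.

\medskip

Steps 1 and 2 prove Theorem \ref{main}, and with it Theorem II. Finally, a tight
cycle for $a^\flat\neq 0$ has a peak $p$, and $\rho(H;a)=\cA(p)\in\Spec(H)$.
This is Theorem I. \qed

\begin{rem}\label{depth}
Step 2 applies to any nonzero boundary $\alpha^0$, with $c=\lambda(\alpha^0)$.
It shows that $\alpha^0$ has a primitive of level at most
$\lambda(\alpha^0)+K$. For a fixed pair $(H,J)$, this is the bound of
\cite[Proposition 8.8]{Oh2} and \cite[Theorem 1.3]{U}.
\end{rem}

\section{Other coefficient rings}

The grading and the fact that $\Q$ is a field entered the proof of Theorem
\ref{main} only through Lemma \ref{finite}. Both can be dispensed with.

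Let $R$ be a commutative Noetherian ring. Let $\Gamma$ be a finitely generated
abelian group acting freely on a set $P$ with finitely many orbits. Let
$\omega:\Gamma\to\R$ be a homomorphism and $\cA:P\to\R$ a function with
$\cA(g\cdot p)=\cA(p)-\omega(g)$. Define chains with coefficients in $R$, their
levels and their tops as in Section 2, with $P$ in place of $\Crit\cA$. Let
$\partial$ be an $R$-linear map on chains that satisfies $\partial\partial=0$,
(F1) and (F3). This setting includes the filtered Floer--Novikov complexes of
\cite[Definition 1.1]{U}, and the integral Floer complex of an arbitrary closed
symplectic manifold constructed in \cite{BX}.

\begin{thm}[Usher {\cite[Theorems 1.3 and 1.4]{U}}]
In this setting, $\rho(x)$ is finite and attained for every nonzero homology
class $x$. Moreover, there is a constant $K$ such that every nonzero boundary
$\beta$ has a primitive of level at most $\lambda(\beta)+K$.
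\end{thm}

\begin{proof}
It suffices to prove Lemma \ref{finite} with $R$ in place of $\Q$, since
Proposition \ref{push}, Steps 1 and 2, and Remark \ref{depth} then apply word
for word.

The chains with finitely many generators form a finitely generated module over
the group ring $R[\Gamma]$, which is Noetherian by Hilbert's basis theorem. So
the submodule generated by the tops of all nonzero boundaries is generated by
the tops of a finite set $\cB$ of them. For a nonzero boundary $\beta$ we can
thus write $\Top(\beta)=\sum_j q_j\Top(b_j)$, with $q_j\in R$ and each $b_j$ a
translate of an element of $\cB$. Each summand is supported at the single action
value $\lambda(b_j)$. Hence the summands with $\lambda(b_j)\ne\lambda(\beta)$
add up to zero and can be omitted.
\end{proof}

\end{document}
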